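# One tree suffices: a short proof that there are $2^\kappa$ minimal non-σ-scattered linear orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shalev proved that an instance of the Brodsky–Rinot proxy principle at a regular uncountable cardinal $\kappa$ yields $2^\kappa$ pairwise non-embeddable minimal non-σ-scattered linear orders of size $\kappa$. They are Countryman when the principle is witnessed by clubs of bounded order type. We give a short, self-contained proof of the full theorem. Instead of building $2^\kappa$ trees, we build one and reverse its lexicographic order on arbitrary sets of levels. All the resulting lines are minimal, and one embeds into another exactly when the two sets of levels agree on a final segment of $\kappa$.

## 1. Introduction

Throughout, $\kappa$ is a regular uncountable cardinal. A linear order is *scattered* if it contains no copy of $\mathbb Q$, and *σ-scattered* if it is a countable union of scattered suborders. A non-σ-scattered order is *minimal* if it embeds into each of its non-σ-scattered suborders. An order of size $\kappa$ is *$\kappa$-Countryman* if its square, ordered coordinatewise, is a union of fewer than $\kappa$ chains.

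For a set of ordinals $C$, let $\operatorname{acc}(C)=\{\beta\in C:\sup(C\cap\beta)=\beta>0\}$ and $\operatorname{nacc}(C)=C\setminus\operatorname{acc}(C)$. For $\xi\le\kappa$, the principle $\mathrm P_\xi(\kappa,2,\sqsubseteq,\kappa)$ of Brodsky and Rinot [2] asserts that $\diamondsuit(\kappa)$ holds and that there are clubs $C_\alpha\subseteq\alpha$, for limit $\alpha<\kappa$, such that:

- **(P1)** $\operatorname{otp}(C_\alpha)\le\xi$;
- **(P2)** $C_\beta=C_\alpha\cap\beta$ whenever $\beta\in\operatorname{acc}(C_\alpha)$;
- **(P3)** for every sequence $\langle B_i:i<\kappa\rangle$ of cofinal subsets of $\kappa$, there are stationarily many $\alpha$ such that $\sup(\operatorname{nacc}(C_\alpha)\cap B_i)=\alpha$ for all $i<\alpha$.

### Previous results

Cummings, Eisworth and Moore [3] constructed a minimal Countryman line from $\diamondsuit$, answering a question of Baumgartner. Under $V=L$, they also constructed a minimal non-σ-scattered $\kappa$-Countryman line for every successor cardinal $\kappa$. Shalev extended this as follows.

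**Theorem A** (Shalev [6, Main Theorem]). *Assume $\mathrm P_\xi(\kappa,2,\sqsubseteq,\kappa)$ for some $\xi\le\kappa$. Then there are $2^\kappa$ pairwise non-embeddable minimal non-σ-scattered linear orders of size $\kappa$. If $\xi<\kappa$, they are all $\kappa$-Countryman.*

Under $V=L$, the hypothesis holds with $\xi=\kappa$ whenever $\kappa$ is not weakly compact [2, Corollary 1.10]. To my knowledge, the proof in [6] is the only previous proof of Theorem A.

### What is new

A *sequence* is a function $t:\alpha\to\mathbb Q$ with $\alpha<\kappa$, and $|t|=\alpha$ is its length. An *antichain* is a set of sequences none of which extends another. If two functions $x,y$ disagree at some ordinal in their common domain, let $\Delta(x,y)$ be the least such ordinal. For $\varepsilon:\kappa\to\{1,-1\}$, put
$$x<_\varepsilon y\iff \varepsilon(\zeta)x(\zeta)<\varepsilon(\zeta)y(\zeta),\qquad\text{where }\zeta=\Delta(x,y).$$
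This is the lexicographic comparison of $\varepsilon x$ with $\varepsilon y$, so it linearly orders every antichain.

**Theorem B.** *Assume $\mathrm P_\xi(\kappa,2,\sqsubseteq,\kappa)$ for some $\xi\le\kappa$. There is an antichain $X$ of size $\kappa$ such that the orders $X_\varepsilon=(X,<_\varepsilon)$, for $\varepsilon:\kappa\to\{1,-1\}$, satisfy the following.*

1. *Every $X_\varepsilon$ is minimal non-σ-scattered.*
2. *$X_\varepsilon$ embeds into $X_{\varepsilon'}$ if and only if $\varepsilon$ and $\varepsilon'$ agree on a final segment of $\kappa$.*
3. *If $\xi<\kappa$, then every $X_\varepsilon$ is $\kappa$-Countryman.*

Theorem A follows at once. Partition $\kappa$ into $\kappa$ unbounded sets, and take the $2^\kappa$ functions $\varepsilon$ that are constant on each piece.

The proof is simpler than that of [6] in three ways.

- **One tree replaces $2^\kappa$ trees.** In [6], $2^\kappa$ trees are built simultaneously while diagonalizing against club embeddings between them. An elementary submodel argument then converts embeddings of lines into club embeddings of trees. Here non-embeddability follows from Fodor's lemma and the same property of the tree that gives minimality.
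- **No structure theory is needed.** Both [3] and [6] rely on Galvin's universality theorem (see [4]) and Hausdorff's theorem on scattered orders. With rational values, the embeddings can be written down directly.
- **The limit step has a single rule.** We need no rescaling of the clubs $C_\alpha$, no special levels after limits, and no bookkeeping of modifications during the recursion. Nor do we need separate arguments that the tree is Aronszajn and not Souslin.

### Sources of ideas

Trees that are coherent modulo step functions come from [3]. So does the strategy of obtaining minimality from a "frozen cone" inside every subtree, which Lemmas 4 and 5 follow. As in [6], the recursion along $C_\alpha$ uses the microscopic approach of [2]. The increment $+1$ in the recursion and the proof of the Countryman property are modelled on Todorcevic's work on walks [7]; see also [3].

Varying the lexicographic order of a fixed tree is a familiar device, related to the colouring axiom for trees [1, 8]. Splitting levels serve as an invariant in Todorcevic's filter $\mathcal U(T)$ [8], which Moore and Todorcevic [5] recently used to distinguish Countryman lines coming from different trees.

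No result from these papers is used below. We need only textbook facts about clubs, $\diamondsuit(\kappa)$, ordinal arithmetic and lexicographic products.

## 2. Step functions and thin sequences

Functions are added and subtracted pointwise on the intersection of their domains. For sequences with $|s|\le|t|$, let $s*t$ be the sequence of length $|t|$ that agrees with $s$ below $|s|$ and with $t$ elsewhere. The relation $x<_\varepsilon y$ is preserved if we extend $x$ and $y$, or add to both the same function defined on $\Delta(x,y)+1$.

Let $I\subseteq\kappa$ be an interval. A function $I\to\mathbb Q$ is a *step function* if $I$ splits into finitely many intervals on each of which it is constant. Let $G(I)$ be the additive group of step functions on $I$.

A step function is specified by finitely many ordinals and rationals. Hence $G(\alpha)$ has size less than $\kappa$ for $\alpha<\kappa$. For the same reason, we may fix an enumeration $G(\kappa)=\{g_i:i<\kappa\}$ and a club $E\subseteq\kappa$ of limit ordinals such that
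$$G(\alpha)=\{g_i\restriction\alpha:i<\alpha\}\qquad\text{for all }\alpha\in E.\tag{1}$$

**Lemma 1.** *The order $(G(I),<_\varepsilon)$ is σ-scattered. Its order type depends only on $\operatorname{otp}(I)$, and in particular not on $\varepsilon$.*

*Proof.* Let $F(I)$ be the set of finitely supported functions $c:I\to\mathbb Q$, ordered lexicographically. Its order type depends only on $\operatorname{otp}(I)$. The formula
$$\hat c(\zeta)=\sum_{\eta\in I,\ \eta\le\zeta}\varepsilon(\eta)c(\eta)$$
defines a bijection from $F(I)$ to $G(I)$. If $c$ and $d$ first differ at $\zeta$, then so do $\hat c$ and $\hat d$, and $\varepsilon(\zeta)(\hat d-\hat c)(\zeta)=(d-c)(\zeta)$. Thus $F(I)\cong(G(I),<_\varepsilon)$.

Split $F(I)$ into countably many classes according to the list $r_1,\dots,r_k$ of nonzero values of $c$, read from left to right. Within a class, send $c$ to the increasing enumeration of its support. This embeds the class into the lexicographic product $I_1\times\dots\times I_k$, where $I_j$ is $I$ if $r_j<0$ and the reverse of $I$ if $r_j>0$. A finite lexicographic product of scattered orders is scattered. ∎

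Let $\theta=\omega^{\xi+1}$, using ordinal exponentiation, so that $\theta>\xi$. Call a sequence $t$ *thin* if
$$\operatorname{otp}\{\zeta:t(\zeta)<n\}<\theta^n\qquad\text{for all }n<\omega.$$
The case $n=0$ says that $t\ge0$. The other cases matter only for the Countryman property, and hold automatically if $\xi=\kappa$.

**Lemma 2.**

(a) *The thin sequences are closed under initial segments, under $*$, under adding a nonnegative step function, and under appending a nonnegative rational.*

(b) *Suppose the domain of a sequence $x$ is partitioned into intervals, arranged in order type at most $\xi$. If on each interval $x$ agrees with $t+1$ for some thin $t$, then $x$ is thin.*

*Proof.* Part (a) holds because each $\theta^n$ is a power of $\omega$, so the ordinals below it are closed under addition. In (b), we have $x\ge0$, and the set $\{\zeta:x(\zeta)<n+1\}$ meets each interval in order type less than $\theta^n$. Its order type is therefore at most $\theta^n\cdot\xi<\theta^{n+1}$. ∎

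## 3. The tree

Fix clubs $C_\alpha$ satisfying (P1)–(P3). Adding $0$ to each of them preserves these properties, so assume $0\in C_\alpha$. Since $\diamondsuit(\kappa)$ implies $2^{<\kappa}=\kappa$, we may enumerate all sequences as $\langle u_j:j<\kappa\rangle$. Let $\langle A_\beta:\beta<\kappa\rangle$ be a $\diamondsuit(\kappa)$-sequence, and put $\Omega_\beta=\{u_j:j\in A_\beta\}$.

We define thin sequences $e_\alpha$ of length $\alpha$ by recursion on $\alpha<\kappa$. Once $e_\alpha$ is defined, we set
$$T_\alpha=\{t: t\text{ is thin},\ |t|=\alpha,\ t-e_\alpha\in G(\alpha)\}.$$
Let $e_0=\emptyset$ and $e_{\alpha+1}=e_\alpha{}^\frown\langle0\rangle$. For limit $\alpha$, define $e_\alpha\restriction\beta$ by recursion on $\beta\in C_\alpha$. Start with $\emptyset$, take unions at limits, and otherwise apply the following rule.

> **Rule.** Let $\gamma<\beta$ be consecutive elements of $C_\alpha$, and let $s=e_\alpha\restriction\gamma$. Put
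> $$e_\alpha\restriction\beta=s*(t+1),$$
> where $t$ is the first member of $T_\beta$ in our enumeration such that $s*(t+1)$ extends a member of $\Omega_\beta$. If there is no such $t$, use $t=e_\beta$.

Each $e_\alpha$ is thin by (P1) and Lemma 2. Put $T_{<\alpha}=\bigcup_{\beta<\alpha}T_\beta$ and $T=T_{<\kappa}$.

**Lemma 3.** *If $\beta<\alpha<\kappa$, then $e_\alpha-e_\beta$ is a step function.*

*Proof.* We use induction on $\alpha$. The successor case is clear. For limit $\alpha$, the induction hypothesis shows that it suffices to treat $\beta\in C_\alpha$. We do so by induction on $\beta$, the case $\beta=0$ being trivial.

If $\beta\in\operatorname{acc}(C_\alpha)$, then $C_\beta=C_\alpha\cap\beta$. Since the outcome of the Rule does not depend on $\alpha$, we get $e_\alpha\restriction\beta=e_\beta$.

Otherwise, let $\gamma$ and $t$ be as in the Rule. Then $e_\alpha-e_\beta$ equals $(e_\alpha-e_\gamma)+(e_\gamma-e_\beta)$ below $\gamma$, and equals $t+1-e_\beta$ on $[\gamma,\beta)$. Both are step functions. ∎

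We will use the following consequences without comment.

- Any two members of $T$ differ by a step function.
- $T$ is closed under the four operations of Lemma 2(a). In particular, each $t\in T$ has the extension $t*e_\alpha\in T_\alpha$ whenever $|t|\le\alpha<\kappa$.
- $T$ has size $\kappa$, and $T_{<\alpha}$ has size less than $\kappa$ for each $\alpha<\kappa$.

The next lemma is the only place where guessing is used.

**Lemma 4.** *Let $Y\subseteq T$ have size $\kappa$. There are a sequence $s$ and a function $g\in G(\kappa)$ such that, for every $t\in T$ with $|t|\ge|s|$, some member of $Y$ extends $s*(t+g)$.*

*Proof.* For $i<\kappa$, let
$$U_i=\{u\in T:\text{no member of }Y\text{ extends }u+g_i\}.$$
It suffices to find $i<\kappa$ and $s\in T$ such that $s*(t+1)\notin U_i$ for all $t\in T$ with $|t|\ge|s|$. Indeed, $s*(t+1)\in T$ and
$$(s*(t+1))+g_i=(s+g_i)*(t+1+g_i),$$
so $s+g_i$ and $1+g_i$ are then as required.

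Suppose there are no such $i$ and $s$. Let $B_i$ be the set of nonzero $\beta<\kappa$ such that

(i) for every $s\in T_{<\beta}$ there is $t\in T_{<\beta}$ with $|t|\ge|s|$ and $s*(t+1)\in U_i$;

(ii) $\Omega_\beta=U_i\cap T_{<\beta}$.

Since the levels of $T$ have size less than $\kappa$, club many $\beta$ satisfy both (i) and $T_{<\beta}=T\cap\{u_j:j<\beta\}$. Applying $\diamondsuit(\kappa)$ to $\{j:u_j\in U_i\}$ now shows that $B_i$ is stationary. By (P3), choose $\alpha\in E$ such that $\operatorname{nacc}(C_\alpha)$ meets $B_i$ for every $i<\alpha$.

Take $y\in Y$ with $|y|\ge\alpha$. By (1), there is $i<\alpha$ with $y\restriction\alpha=e_\alpha+g_i$. Pick $\beta\in\operatorname{nacc}(C_\alpha)\cap B_i$, let $\gamma$ be its predecessor in $C_\alpha$, and let $s=e_\alpha\restriction\gamma$.

By (i) and (ii), some $t\in T_{<\beta}$ satisfies $s*(t+1)\in\Omega_\beta$. Thus $t*e_\beta$ meets the requirement in the Rule, and so $e_\alpha$ extends some $u\in\Omega_\beta\subseteq U_i$. But then $y$ extends $u+g_i$, contradicting the definition of $U_i$. ∎

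## 4. Proof of Theorem B

Let
$$X=\{(t+1)^\frown\langle0\rangle:t\in T\}.$$
This is a subset of $T$ of size $\kappa$. It is an antichain, because each member takes the value $0$ at its last coordinate and nowhere else.

**Lemma 5.** *Suppose $\varepsilon$ and $\varepsilon'$ agree on a final segment of $\kappa$, and $Y\subseteq X$ has size $\kappa$. Then $X_\varepsilon$ embeds into $(Y,<_{\varepsilon'})$.*

*Proof.* Take $s$ and $g$ from Lemma 4, and let $\gamma=|s|$. Choose $\delta$ with $\gamma<\delta<\kappa$ such that $\gamma+\delta=\delta$ and $\varepsilon=\varepsilon'$ on $[\delta,\kappa)$. By Lemma 1, there is an isomorphism
$$(G(\delta),<_\varepsilon)\to(G([\gamma,\delta)),<_{\varepsilon'}).$$
Compose each function in its range with a fixed strictly increasing map $\mathbb Q\to\mathbb Q_{>0}$, and then extend it by zeros below $\gamma$. This gives an embedding
$$\psi:(G(\delta),<_\varepsilon)\to(G(\delta),<_{\varepsilon'})$$
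whose values are nonnegative functions vanishing below $\gamma$.

Replace each member of $X$ by an extension in $T$ of length at least $\delta$. The resulting antichain $X'$ satisfies $(X',<_\varepsilon)\cong X_\varepsilon$. For $x\in X'$, put
$$\varphi(x)=\bigl(e_\delta+\psi(x-e_\delta)\bigr)*x\in T.$$

If $x<_\varepsilon y$ in $X'$, then $\varphi(x)<_{\varepsilon'}\varphi(y)$. When $\Delta(x,y)<\delta$, this holds because $\psi$ is an embedding. Otherwise $\varphi(x)$ and $\varphi(y)$ agree below $\delta$, and they coincide with $x$ and $y$ from $\delta$ on, where $\varepsilon=\varepsilon'$.

All the sequences $\varphi(x)$ agree below $\gamma$, so the map $x\mapsto s*(\varphi(x)+g)$ is also order preserving. Finally, send $x$ to a member of $Y$ extending $s*(\varphi(x)+g)$. ∎

### Part 1: minimality

The order $X_\varepsilon$ contains a copy of $\mathbb Q$, namely $\{\langle q,0\rangle:q\in\mathbb Q,\ q>1\}$. By Lemma 5, so does each of its suborders of size $\kappa$. As $\kappa$ is regular and uncountable, $X_\varepsilon$ is not σ-scattered.

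Suppose $Y\subseteq X$ has size less than $\kappa$, and let $\delta<\kappa$ bound the lengths of its members. The map $y\mapsto(y*e_\delta)-e_\delta$ embeds $(Y,<_\varepsilon)$ into $(G(\delta),<_\varepsilon)$, which is σ-scattered by Lemma 1. Hence every non-σ-scattered suborder of $X_\varepsilon$ has size $\kappa$, and contains a copy of $X_\varepsilon$ by Lemma 5. ∎

### Part 2: embeddability

Lemma 5 gives one direction. For the other, let $f:X_\varepsilon\to X_{\varepsilon'}$ be an embedding.

For each $\alpha\in E$, choose $x_\alpha\in X$ such that both $x_\alpha$ and $f(x_\alpha)$ have length at least $\alpha$. This is possible because $f$ is injective and $T_{<\alpha}$ has size less than $\kappa$. By (1) and Fodor's lemma, there are a stationary $S\subseteq E$ and a single $i<\kappa$ such that
$$(f(x_\alpha)-x_\alpha)\restriction\alpha=g_i\restriction\alpha\qquad\text{for all }\alpha\in S.\tag{2}$$
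Apply Lemma 4 to $\{x_\alpha\restriction\alpha:\alpha\in S\}$, obtaining $s$ and $g$.

Let $|s|\le\zeta<\kappa$. There are $\alpha,\beta\in S$, necessarily greater than $\zeta$, with
$$x_\alpha\restriction\alpha\supseteq s*\bigl((e_\zeta{}^\frown\langle0\rangle)+g\bigr),\qquad x_\beta\restriction\beta\supseteq s*\bigl((e_\zeta{}^\frown\langle1\rangle)+g\bigr).$$
Thus $x_\beta-x_\alpha$ vanishes below $\zeta$ and equals $1$ at $\zeta$. By (2), the same holds for $f(x_\beta)-f(x_\alpha)$. Therefore
$$\varepsilon(\zeta)=1\iff x_\alpha<_\varepsilon x_\beta\iff f(x_\alpha)<_{\varepsilon'}f(x_\beta)\iff\varepsilon'(\zeta)=1.$$
So $\varepsilon$ and $\varepsilon'$ agree on $[|s|,\kappa)$. ∎

### Part 3: the Countryman property

Assume $\xi<\kappa$, so that $\theta^\omega<\kappa$. Given $(x,y)\in X^2$, split the domain of $x-y$ into intervals with left endpoints $0=\gamma_0<\dots<\gamma_k$, on which $x-y$ takes constant values $q_0,\dots,q_k$. Choose $n<\omega$ greater than all the numbers $x(\gamma_i)$ and $y(\gamma_i)$, and put
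$$D=\{\zeta<\min(|x|,|y|):x(\zeta)<n\text{ or }y(\zeta)<n\}.$$
By thinness, $D$ is a union of two sets of order type less than $\theta^n$. Since $\theta^n$ is a power of $\omega$, it follows that $\operatorname{otp}(D)<\theta^n$.

The *code* of $(x,y)$ consists of $n$, the truth value of $|x|\le|y|$, and the finite list
$$\bigl\langle(q_i,\operatorname{otp}(D\cap\gamma_i)):i\le k\bigr\rangle.$$
There are fewer than $\kappa$ codes. We show that pairs with the same code are comparable in the square of $X_\varepsilon$.

Let $(x,y)$ and $(x',y')$ have the same code, and use primes for the data of the second pair. We may assume $x\ne x'$ and $y\ne y'$. Put
$$\zeta=\min\{\Delta(x,x'),\Delta(y,y')\}.$$
All four sequences are defined at $\zeta$. Indeed, if $|x|\le|y|$, then also $|x'|\le|y'|$, and $\zeta\le\Delta(x,x')<\min(|x|,|x'|)$. The other case is symmetric.

At least one of $(x'-x)(\zeta)$ and $(y'-y)(\zeta)$ is nonzero. It suffices to show that they are both positive or both negative, since then $x<_\varepsilon x'$ if and only if $y<_\varepsilon y'$.

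*Case 1: for every $i$, $\gamma_i\le\zeta$ if and only if $\gamma_i'\le\zeta$.* Then $(x-y)(\zeta)=(x'-y')(\zeta)$, so $(x'-x)(\zeta)=(y'-y)(\zeta)$, as required.

*Case 2: otherwise.* By symmetry, assume $\gamma_i\le\zeta<\gamma_i'$ for some $i$. Since $D\cap\zeta=D'\cap\zeta$ and the codes agree,
$$\operatorname{otp}(D'\cap\gamma_i)=\operatorname{otp}(D\cap\gamma_i)=\operatorname{otp}(D'\cap\gamma_i').$$
Hence $\gamma_i\notin D'$. But $\gamma_i\in D$, and $D$ and $D'$ agree below $\zeta$, so $\gamma_i=\zeta$. The choice of $n$ and the fact that $\zeta\notin D'$ now give
$$x(\zeta),\,y(\zeta)<n\le x'(\zeta),\,y'(\zeta).$$
Both differences are positive. This completes the proof of Theorem B, and hence of Theorem A. ∎
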